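\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}[1]{\operatorname{P}\left(#1\right)}
\newcommand{\T}{\mathrm{T}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\va}{\bm{a}}
\newcommand{\vb}{\bm{b}}
\newcommand{\ve}{\bm{e}}
\newcommand{\vh}{\bm{h}}
\newcommand{\vv}{\bm{v}}
\newcommand{\vx}{\bm{x}}
\newcommand{\vy}{\bm{y}}
\newcommand{\vz}{\bm{z}}
\newcommand{\mA}{\bm{A}}
\newcommand{\mB}{\bm{B}}
\newcommand{\mD}{\bm{D}}
\newcommand{\mG}{\bm{G}}
\newcommand{\mP}{\bm{P}}
\newcommand{\mQ}{\bm{Q}}
\newcommand{\mV}{\bm{V}}
\newcommand{\mPhi}{\bm{\Phi}}
\newcommand{\mId}{\mathbf{I}}
\newcommand{\Pth}{\mP_\theta}
\newcommand{\tPth}{\tilde{\mP}_\theta}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

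\title{A Short Proof for Compressed Subspace Matching\\ on the Continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Mantzel and Romberg proved that a signal can be matched to a continuum of $K$-dimensional subspaces almost as well from a small number of Gaussian measurements as from the signal itself. We give a short proof of their theorems. A deterministic inequality, valid for every measurement matrix, bounds the error over the whole continuum by a weighted sum of the distortions of fixed subspaces of dimension at most $2K+1$. A union bound then finishes the argument. The only probabilistic fact we quote is the tail bound for a chi-square variable. The constants are explicit, and the number of measurements is governed by the sum of $K$ and the geometric complexity of the collection, where the original bound has their product.
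\end{abstract}

\section{Introduction}

Let $\vh_0\in\R^N$ be a fixed unit vector, and let $\{\calS_\theta:\theta\in\Theta\}$ be a collection of $K$-dimensional subspaces of $\R^N$ with orthogonal projectors $\Pth$. Subspace matching asks for the member of the collection nearest to $\vh_0$. In the compressed version, only $\vy=\mPhi\vh_0$ is available, where $\mPhi$ is an $M\times N$ random matrix. Writing $\tPth$ for the orthogonal projector onto $\mPhi\calS_\theta$, the two problems are
\begin{equation}
\label{eq:match}
\bar\theta\in\arg\min_{\theta\in\Theta}\|\vh_0-\Pth\vh_0\|_2^2,
\qquad
\hat\theta\in\arg\min_{\theta\in\Theta}\|\vy-\tPth\vy\|_2^2 .
\end{equation}
The price of compression is the excess approximation error
\[
\hat E^2-\bar E^2=\|\mP_{\bar\theta}\vh_0\|_2^2-\|\mP_{\hat\theta}\vh_0\|_2^2 .
\]
Motivated by time-of-arrival estimation and source localization, Mantzel and Romberg \cite{MR} bounded this gap for Gaussian $\mPhi$. The leading term of their bound is $\sqrt{K(\Delta+\log K)/M}$, where $\Delta$ measures the covering numbers of the collection. We reprove all three of their theorems under the same hypotheses, and find that with high probability
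\[
\hat E^2-\bar E^2~\lesssim~\sqrt{\frac{K+\Delta}{M}} .
\]

\subsection{Reduction to a single subspace}

Most of the work in \cite{MR} goes into tail bounds for the increments of two random processes indexed by $\theta$, one matrix-valued and one vector-valued. These bounds use two versions of the matrix Bernstein inequality, a truncation, fourth-moment calculations and Orlicz norm estimates.

None of this is needed. An increment between $\theta_1$ and $\theta_2$ involves $\mPhi$ only through its action on
\[
\calS_{\theta_1}+\calS_{\theta_2}+\operatorname{span}(\vh_0),
\]
a subspace of dimension at most $2K+1$. Both increments are at most $2\|\mP_{\theta_1}-\mP_{\theta_2}\|$ times the distortion of that one subspace. This is a deterministic statement, so we can pass from finite nets to the continuum before any probability is used. What remains is the textbook fact that a Gaussian matrix nearly preserves norms on a fixed subspace, which we also prove.

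\subsection{Related work}

The closest earlier result is due to Dirksen \cite[Section 6]{Dirksen}, who showed that a subgaussian matrix embeds an infinite union of subspaces once $M$ is of the order of $K$ plus the squared $\gamma_2$-functional of the collection. The additive dependence on $K$ and $\Delta$ is therefore his. His proof rests on a generic chaining theorem for quadratic empirical processes.

One can also estimate the covering numbers of the set of unit vectors in $\bigcup_\theta\calS_\theta$, as Bourgain, Dirksen and Nelson do \cite{BDN}, and then apply an embedding theorem for sets of vectors. For Gaussian matrices this could be Gordon's theorem \cite{Gordon} together with Dudley's entropy bound \cite{Dudley}. A more elementary choice is the theorem of Puy, Davies and Gribonval \cite{PDG}, which is proved by chaining from a two-regime tail bound on increments. On any of these routes, the matching problem needs a further step to handle cross terms with $\vh_0$. The proof below uses no Gaussian comparison, no general theorem on suprema of processes, no tail bound for increments and no cover of the union of subspaces. It treats the cross terms and the embedding in the same lines.

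The ingredients are classical. Summing over dyadic nets is the idea behind the chaining of Kolmogorov and Dudley, and it is used in \cite{MR}; here it takes the form of a one-line deterministic recursion. That an embedding of a joint column space controls a sketched matrix product is recorded by Cohen, Nelson and Woodruff \cite[Lemma 1]{CNW}. The calculation behind Theorem~\ref{th:energy} is the usual one for sketched least squares, as in \cite{Sarlos}, and Lemma~\ref{lm:one} is a standard net argument \cite{BDDW,Vershynin}. Our contribution is the reduction in Proposition~\ref{prop:reduction}, which we have not seen elsewhere, and the short proof that it gives.

\section{Main results}

The first theorem is deterministic. It controls the compressed energy $\|\tPth\vy\|_2^2$ through the two conditions introduced in \cite{MR}:
\begin{align*}
\text{(C1)}\qquad&\sup_{\theta\in\Theta}\|\Pth-\Pth\mPhi^\T\mPhi\Pth\|\leq\delta_1,\\
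\text{(C2)}\qquad&\sup_{\theta\in\Theta}\|\Pth\mPhi^\T\mPhi\Pth^\perp\vh_0\|_2\leq\delta_2 .
\end{align*}
Here $\|\cdot\|$ is the operator norm and $\mP^\perp=\mId-\mP$.

\begin{theorem}
\label{th:energy}
If \textup{(C1)} and \textup{(C2)} hold with $\delta_1<1$, then
\[
\sup_{\theta\in\Theta}\left|\|\tPth\vy\|_2^2-\|\Pth\vh_0\|_2^2\right|
~\leq~\delta_1+2\delta_2+\frac{\delta_2^2}{1-\delta_1}.
\]
\end{theorem}

The right side is at most $(3\delta_1+2\delta_2+(\delta_1+\delta_2)^2)/(1-\delta_1)$, which is the bound of \cite[Theorem 1]{MR}.

As in \cite{MR}, call the collection \emph{geometrically regular} with constants $(N_0,\alpha)$ if, for every $0<\epsilon\leq1$, some subset of $\{\Pth\}$ with at most $N_0\epsilon^{-\alpha}$ elements comes within $\epsilon$ of every $\Pth$ in operator norm. Necessarily $N_0\geq1$ and $\alpha\geq0$. Set
\[
\Delta=\log(8^\alpha N_0^2)+2,
\qquad
\rho(u)=\sqrt{\frac uM}+\frac uM .
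\]
The second theorem gives both conditions at once.

\begin{theorem}
\label{th:main}
Let $\mPhi$ have independent $\mathrm{Normal}(0,1/M)$ entries,\footnote{The mean is misprinted as $1$ where $\mPhi$ is defined in \cite{MR}; the proofs there use mean $0$.} and let $\{\calS_\theta\}$ be geometrically regular. For every $t\geq0$, with probability at least $1-e^{-t+\Delta}$, conditions \textup{(C1)} and \textup{(C2)} hold with
\[
\delta_1=\delta_2=32\,\rho(7K+t).
\]
\end{theorem}

Theorems 2 and 3 of \cite{MR} assume $M\geq K$. They assert that (C1) holds with $\delta_1=C_1\gamma_1(t)$ and that (C2) holds with $\delta_2=C_1\gamma_2(t)$, each except with probability $C_2Ke^{-t+\Delta}$, where
\[
\gamma_1(t)=\sqrt{\frac{Kt}M}+\frac{Kt}M+\frac t{\sqrt M}+\frac{t^2}M+\sqrt{\frac KM}+\frac{\alpha^2}M,
\qquad
\gamma_2(t)=\sqrt{\frac{Kt}M}+\frac{t\sqrt K}M+\sqrt{\frac KM}.
\]
When $M\geq K$ we have
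\[
\rho(7K+t)~\leq~10\sqrt{\frac KM}+\sqrt{\frac tM}+\frac tM~\leq~10\min\{\gamma_1(t),\gamma_2(t)\}.
\]
So Theorem~\ref{th:main} contains both results, for all $t\geq0$, with $C_1=320$ and $C_2=1$, and without the factor $K$ in the failure probability.

Together, the two theorems bound the matching gap.

\begin{corollary}
\label{cor:gap}
In the setting of Theorem~\ref{th:main}, with probability at least $1-e^{-t+\Delta}$, any solutions of \eqref{eq:match} satisfy
\[
\hat E^2-\bar E^2~\leq~512\sqrt{\frac{7K+t}M}.
\]
\end{corollary}

\section{Collections of subspaces with geometric regularity}

The pulse, Gabor and multifrequency models of \cite[Section 3]{MR} enter only through $(N_0,\alpha)$, so our results apply to them directly. We add two collections of lines that show the role of the hypothesis. Neither is used in the proofs. In both, $\mPhi$ is Gaussian, $M$ is fixed, and $\ve_1,\ldots,\ve_N$ is the standard basis.

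\paragraph{Arbitrarily fine resolutions are needed.}
Fix $0<\epsilon_0<1$. Take the line through $\ve_1$ and the lines through $\vx=\sqrt{1-\epsilon_0^2}\,\ve_1+\epsilon_0\vv$, for all unit vectors $\vv\perp\ve_1$. A single element covers this collection at every resolution $\epsilon\geq\epsilon_0$. Yet $\sup\|\mPhi\vx\|_2\geq\epsilon_0\max_{i\geq2}\|\mPhi\ve_i\|_2$, which tends to infinity in probability with $N$. Any proof of a bound free of $N$ must therefore use the covering hypothesis at arbitrarily small $\epsilon$.

\paragraph{Norms and pairwise distances.}
Condition (C1) preserves the norms of vectors in each $\calS_\theta$. The introduction of \cite{MR} also describes it as preserving distances between vectors in different subspaces. That is not part of the theorems there, and regularity alone does not imply it. The lines through $\ve_1$ and through $\ve_1+2^{-i}\ve_i$, $2\leq i\leq N$, are regular with $N_0=\alpha=1$. Their normalized differences include $\ve_2,\ldots,\ve_N$, on which $\mPhi$ is not uniformly bounded as $N$ grows. If the sums $\calS_{\theta_1}+\calS_{\theta_2}$ form a regular collection, then Theorem~\ref{th:main} applied to them does control distances, since its proof uses only an upper bound on the dimensions.

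\section{Technical details}

Throughout, $\mA=\mPhi^\T\mPhi-\mId$. For a subspace $W$ with orthogonal projector $\mP_W$, the \emph{distortion} of $W$ is
\[
\kappa(W)=\|\mP_W\mA\mP_W\|=\max_{\vx\in W,\ \|\vx\|_2=1}\left|\|\mPhi\vx\|_2^2-1\right| .
\]
For an orthogonal projector $\mP$, let
\[
Z(\mP)=\max\left\{\|\mP\mA\mP\|,\ \|\mP\mA\mP^\perp\vh_0\|_2\right\}.
\]
Since $\mP\mP^\perp=\bm0$, the two entries of $Z(\Pth)$ are exactly the quantities in (C1) and (C2).

\subsection{Proof of Theorem~\ref{th:energy}}

Fix $\theta$, write $\Pth=\mV\mV^\T$ with $\mV^\T\mV=\mId$, and put
\[
\mG=\mV^\T\mPhi^\T\mPhi\mV,\qquad
\va=\mV^\T\vh_0,\qquad
\vb=\mV^\T\mPhi^\T\mPhi\Pth^\perp\vh_0 .
\]
Then $\|\mG-\mId\|\leq\delta_1<1$, $\|\vb\|_2\leq\delta_2$ and $\|\va\|_2=\|\Pth\vh_0\|_2\leq1$. We have $\tPth=\mPhi\mV\mG^{-1}\mV^\T\mPhi^\T$ and $\mV^\T\mPhi^\T\vy=\mG\va+\vb$, so
\begin{align*}
\|\tPth\vy\|_2^2-\|\Pth\vh_0\|_2^2
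&=(\mG\va+\vb)^\T\mG^{-1}(\mG\va+\vb)-\va^\T\va\\
&=\va^\T(\mG-\mId)\va+2\va^\T\vb+\vb^\T\mG^{-1}\vb .
\end{align*}
The three terms are at most $\delta_1$, $2\delta_2$ and $\delta_2^2/(1-\delta_1)$ in absolute value. \qed

\subsection{From the continuum to fixed subspaces}

There is no randomness in this subsection.

\begin{proposition}
\label{prop:reduction}
Let $\{\calS_\theta\}$ be geometrically regular. There are families $\calW_1,\calW_2,\ldots$ of subspaces of dimension at most $2K+1$, with $|\calW_j|\leq N_02^{\alpha j}$ and not depending on $\mPhi$, such that for every matrix $\mPhi$,
\begin{equation}
\label{eq:reduction}
\sup_{\theta\in\Theta}Z(\Pth)~\leq~4\sum_{j\geq1}2^{-j}\max_{W\in\calW_j}\kappa(W).
\end{equation}
\end{proposition}

\begin{proof}
Let $\mP,\mQ$ be orthogonal projectors, and let $W$ be the span of their ranges and $\vh_0$. Since $W$ also contains $\mP^\perp\vh_0$ and $\mQ^\perp\vh_0$, we may replace $\mA$ by $\mB=\mP_W\mA\mP_W$ in both $Z(\mP)$ and $Z(\mQ)$. With $\mD=\mP-\mQ$,
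\[
\mP\mB\mP-\mQ\mB\mQ=\mD\mB\mP+\mQ\mB\mD,
\qquad
\mP\mB\mP^\perp-\mQ\mB\mQ^\perp=\mD\mB\mP^\perp-\mQ\mB\mD .
\]
Each right side has norm at most $2\|\mD\|\,\|\mB\|$, and therefore
\begin{equation}
\label{eq:step}
Z(\mP)~\leq~Z(\mQ)+2\,\|\mP-\mQ\|\,\kappa(W).
\end{equation}

Let $\calT_0=\{\bm0\}$, and for $j\geq1$ let $\calT_j\subset\{\Pth\}$ be a $2^{-j}$-net with at most $N_02^{\alpha j}$ elements. For each $\mP\in\calT_j$ choose one $\mQ\in\calT_{j-1}$ with $\|\mP-\mQ\|\leq2^{1-j}$; for $j=1$ this is possible because $\|\mP\|\leq1$. Let $\calW_j$ consist of the subspaces $W$ that belong to these pairs. By \eqref{eq:step},
\[
\max_{\calT_j}Z~\leq~\max_{\calT_{j-1}}Z+4\cdot2^{-j}\max_{\calW_j}\kappa .
\]
As $Z(\bm0)=0$, the right side of \eqref{eq:reduction} bounds $Z$ on every $\calT_j$. The union of the nets is dense in $\{\Pth\}$ and $Z$ is continuous, so it bounds every $Z(\Pth)$.
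\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

We may assume $t\geq\Delta$, as there is otherwise nothing to prove. Put $u=7K+t$ and $q=2^\alpha e^{-t}$, so that $q\leq e^{-2}<1/2$.

Let $W\in\calW_j$. We have $\rho(ju)\leq j\rho(u)$ and $9^{2K+1}\leq729^K\leq e^{7K}$. The bound for one subspace, Lemma~\ref{lm:one} below, therefore gives
\[
\Prob{\kappa(W)>4j\rho(u)}~\leq~2\cdot9^{2K+1}e^{-ju}~\leq~2e^{-jt}.
\]
The probability that this happens for some $j\geq1$ and some $W\in\calW_j$ is at most
\[
2N_0\sum_{j\geq1}q^j~\leq~4N_02^\alpha e^{-t}~\leq~e^{-t+\Delta}.
\]
Outside this event, Proposition~\ref{prop:reduction} gives
\[
\sup_{\theta\in\Theta}Z(\Pth)~\leq~16\,\rho(u)\sum_{j\geq1}j2^{-j}~=~32\,\rho(u). \tag*{\qed}
\]

\paragraph{Remark.}
Because Proposition~\ref{prop:reduction} is deterministic, it also covers other measurement ensembles. Let $\mPhi$ be any random matrix and let $p\geq\max\{1,2\alpha,\log N_0\}$. The $L^p$ norm of a maximum of $n$ variables is at most $n^{1/p}$ times the largest of their $L^p$ norms, and $|\calW_j|^{1/p}\leq e\,2^{j/2}$. Minkowski's inequality in \eqref{eq:reduction} then yields
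\[
\Big\|\sup_{\theta\in\Theta}Z(\Pth)\Big\|_{L^p}~\leq~27\sup_{\dim W\leq2K+1}\|\kappa(W)\|_{L^p}.
\]
Bounds on the right side for sparse and randomized Hadamard matrices are collected in \cite{CNW}.

\subsection{Proof of Corollary~\ref{cor:gap}}

Let $s=\sqrt{(7K+t)/M}$. The gap never exceeds $1$, so we may assume $s\leq1/128$. On the event of Theorem~\ref{th:main}, (C1) and (C2) hold with $\delta_1=\delta_2=64s\leq1/2$, and the bound in Theorem~\ref{th:energy} is then at most $256s$. Since $\hat\theta$ maximizes $\|\tPth\vy\|_2^2$,
\[
\|\mP_{\bar\theta}\vh_0\|_2^2
~\leq~\|\tilde{\mP}_{\bar\theta}\vy\|_2^2+256s
~\leq~\|\tilde{\mP}_{\hat\theta}\vy\|_2^2+256s
~\leq~\|\mP_{\hat\theta}\vh_0\|_2^2+512s . \tag*{\qed}
\]

\section{Probability tools}

We quote one fact, the Chernoff bound for a chi-square variable $X$ with $M$ degrees of freedom, in the form of \cite[Lemma 1]{LM}: for all $u>0$,
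\begin{equation}
\label{eq:chi}
\Prob{\left|X/M-1\right|>2\rho(u)}~\leq~2e^{-u}.
\end{equation}

\begin{lemma}
\label{lm:one}
Let $\mPhi$ have independent $\mathrm{Normal}(0,1/M)$ entries, and let $W$ be a fixed subspace of dimension $d\geq1$. For all $u>0$,
\[
\Prob{\kappa(W)>4\rho(u)}~\leq~2\cdot9^de^{-u}.
\]
\end{lemma}

\begin{proof}
Take a maximal set $\mathcal N$ of unit vectors of $W$ with pairwise distances greater than $1/4$. The balls of radius $1/8$ in $W$ around these vectors are disjoint and lie in a ball of radius $9/8$, so $|\mathcal N|\leq9^d$. Choose a unit vector $\vx\in W$ with $|\vx^\T\mA\vx|=\kappa(W)$. By maximality there is a $\vz\in\mathcal N$ with $\|\vx-\vz\|_2\leq1/4$, and
\[
\kappa(W)~\leq~|\vz^\T\mA\vz|+|(\vx-\vz)^\T\mA(\vx+\vz)|~\leq~|\vz^\T\mA\vz|+\tfrac12\kappa(W).
\]
Hence $\kappa(W)\leq2\max_{\vz\in\mathcal N}\left|\|\mPhi\vz\|_2^2-1\right|$. Each $M\|\mPhi\vz\|_2^2$ is chi-square with $M$ degrees of freedom, so \eqref{eq:chi} and a union bound over $\mathcal N$ complete the proof.
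\end{proof}

\end{document}
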